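\documentclass[a4paper,11pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\OK}{\mathcal{O}_E}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Herm}{\mathrm{Herm}}
\newcommand{\FM}{\mathrm{FM}_k^{(g,l)}(\rho)}
\newcommand{\MF}{\mathrm{M}_k^{(g)}(\rho)}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\trans}{trans}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\im}{Im}
\newenvironment{psmatrix}{\left(\begin{smallmatrix}}{\end{smallmatrix}\right)}

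\title{An elementary proof of the modularity of Hermitian symmetric formal
Fourier--Jacobi series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent\textbf{Abstract:} We give a short proof of Xia's theorem that
symmetric formal Fourier--Jacobi series for $\mathrm{U}(g,g)(\Z)$ are Hermitian
modular forms. Convergence follows from the three lines theorem, the mean value
inequality for subharmonic functions, and an induction on the trace. One
argument covers all weights, types and cogenera, cuspidal or not, over every
imaginary quadratic field.
\end{abstract}

\section{Introduction}

The Fourier--Jacobi coefficients of a Siegel or Hermitian modular form are
Jacobi forms, and their Fourier coefficients are linked by a symmetry. That
these two properties already force convergence was first seen for Siegel
modular forms of degree $2$, in the work of Aoki \cite{Aok00},
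Ibukiyama--Poor--Yuen \cite{IPY13}, Bruinier \cite{Bru15}, and Raum
\cite{Rau15}. Bruinier--Raum \cite{BR15,BR25} treated all degrees, and Xia
\cite{Xia22} carried their method over to Hermitian modular forms for the five
norm-Euclidean imaginary quadratic fields. In 2026, Raum \cite{Rau26} extended
the result to CM fields, and Pollack \cite{Pol26} proved a version in
cogenus~$1$ for a large class of tube domains. The purpose of this paper is to
give a simpler proof of Xia's theorem.

\subsection{The modularity result}
Let $E/\Q$ be an imaginary quadratic field. Write $\MF$ for the space of
Hermitian modular forms of degree $g$, weight $k$, and type $\rho$, and $\FM$
for the corresponding space of symmetric formal Fourier--Jacobi series of
cogenus $l$. The definitions are recalled in Section~\ref{sec:prelim}.

\begin{theorem}\label{thm:main}
Let $g,l,k$ be integers with $1\le l\le g-1$, and let $\rho$ be a finite
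dimensional complex representation of $\mathrm{U}(g,g)(\Z)$ with finite image.
Then every $f\in\FM$ converges absolutely and locally uniformly on the Hermitian
upper half space, and
\[ \FM=\MF. \]
\end{theorem}

For norm-Euclidean $E$ this is \cite[Theorem~1.1]{Xia22}. For the other fields
it is, up to conventions, contained in \cite{Rau26}. Our contribution is the
proof.

\begin{remark}
The proofs in \cite{Xia22,Rau26} compare dimensions to show that a formal series
is algebraic over the ring of modular forms. They then show that algebraic
series converge, and finally pass to general types and, by a formal theta
decomposition, to general cogenus. None of these steps occurs here.
\end{remark}

\begin{remark}
The closest earlier work is that of Pollack \cite{Pol24,Pol26}. We take from it
the plan of iterating a quantitative Sturm bound, and the device of absorbing
the tail of a Fourier series by Hecke's bound. Pollack's induction runs over the
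determinant. It rests on reduction theory, both for $\GL_g$ and for the Jacobi
group of genus $g-1$, and it applies to cuspidal series of cogenus~$1$.
Noncuspidal series require a further argument, and higher cogenus another one.

Our induction runs over the trace. The only reduction we apply to a Fourier
index is a permutation of its rows and columns, the only fundamental domain for
a modular group that we use is that of $\SL_2(\Z)$, and singular indices need no
separate treatment. The new estimate that allows this is
Proposition~\ref{prop:small}.
\end{remark}

\begin{remark}
Exchanging diagonal entries, so as to compare the vanishing order of a Jacobi
form with its index, is an idea of Aoki \cite{Aok00}. Bounds for the vanishing
order that are sublinear in the index are the qualitative precursors of
Corollary~\ref{cor:sturm}; see \cite{AIP24,LW25} and the references there.
\end{remark}

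\subsection{Application: The unitary Kudla conjecture}
Kudla \cite{Kud04} asked whether generating series of special cycles are modular
with values in Chow groups. For unitary Shimura varieties, Liu \cite{Liu11},
following Zhang \cite{Zha09}, reduced this question to convergence. As in
\cite{Xia22,Rau26}, Theorem~\ref{thm:main} therefore gives the conjecture for
open unitary Shimura varieties attached to $E$. We recall the deduction, which
is unchanged, in Section~\ref{sec:kudla}.

\subsection{Structure of the proof}
In Section~\ref{sec:prelim} we cut a formal series into Jacobi forms of
genus~$1$. In Section~\ref{sec:jacobi} we show that such a form, if its index
has trace at most $N$, is bounded by $e^{C\sqrt N}$ times its largest Fourier
coefficient of $q$-exponent at most $\varepsilon N$. In
Section~\ref{sec:modularity} we move the largest diagonal entry of a Fourier
index into the position of the $q$-exponent. For the maximum $A(N)$ of the norms
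of the coefficients of trace at most $N$, this gives
\[ A(N)\le e^{C\sqrt N}A\big((1-\tfrac1{2g})N\big) \]
for large $N$, and convergence follows.

\section{Hermitian modular forms and symmetric formal Fourier--Jacobi series}
\label{sec:prelim}
This section fixes the notation and attaches to a formal series the functions
that are estimated in Section~\ref{sec:jacobi}.

\subsection{Hermitian modular groups and forms}
Let $\OK\subset\C$ be the ring of integers of $E$. We write
$e(x)=\exp(2\pi i\Tr x)$ and $t[u]=u^*tu$. The group
\[
\Gamma_g=\mathrm{U}(g,g)(\Z)=\{\gamma\in\GL_{2g}(\OK):\gamma^*J\gamma=J\},
\qquad J=\begin{psmatrix}0&I_g\\-I_g&0\end{psmatrix},
\]
acts by M\"obius transformations on
$\bH_g=\{\tau\in\mathrm{Mat}_g(\C):\frac1{2i}(\tau-\tau^*)>0\}$. It contains the
rotations and translations
\[
\rot(u)=\begin{psmatrix}u&0\\0&(u^*)^{-1}\end{psmatrix}\quad(u\in\GL_g(\OK)),
\qquad
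\trans(b)=\begin{psmatrix}I_g&b\\0&I_g\end{psmatrix}\quad(b\in\Herm_g(\OK)).
\]
Let $\iota_j:\SL_2(\Z)\to\Gamma_g$ be the embedding in the rows and columns $j$
and $g+j$, and put $S=\begin{psmatrix}0&-1\\1&0\end{psmatrix}$,
$T=\begin{psmatrix}1&1\\0&1\end{psmatrix}$.

Fix $g\ge2$, $k\in\Z$, and a representation $(\rho,V)$ as in
Theorem~\ref{thm:main}. We give $V$ a $\rho$-invariant Hermitian norm
$|\cdot|$. A function $h:\bH_g\to V$ is called \emph{invariant} under
$\gamma=\begin{psmatrix}a&b\\c&d\end{psmatrix}\in\Gamma_g$ if
\[ h(\gamma\tau)=\det(c\tau+d)^k\rho(\gamma)h(\tau). \]
The space $\MF$ consists of the holomorphic functions invariant under all of
$\Gamma_g$. Constants below may depend on $E,g,k,\rho$.

\subsection{Symmetric formal Fourier--Jacobi series}
Consider a formal series
\[ f=\sum_{t\in\Herm_g(E)_{\ge0}}c(f;t)\,e(t\tau),\qquad c(f;t)\in V. \]
For $m\in\Herm_l(E)_{\ge0}$, let $f_m$ be the subseries over those $t$ whose
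lower right $l\times l$ block is $m$. With
$\tau=\begin{psmatrix}\tau_1&w\\z&\tau_2\end{psmatrix}$ and $\tau_2$ of size
$l$, it has the form $f_m=\phi_m(\tau_1,w,z)e(m\tau_2)$. By definition,
$f\in\FM$ if the following two conditions hold.
\begin{itemize}
\item[(S)] We have $\rho(\rot(u))\,c(f;t[u])=(\det u^*)^k\,c(f;t)$ for all $t$
and all $u\in\GL_g(\OK)$.
\item[(J)] Every $\phi_m$ is a Hermitian Jacobi form. That is, $f_m$ is the
Fourier expansion of a holomorphic function on $\bH_g$ that is invariant under
the Jacobi group, which consists of the elements of $\Gamma_g$ whose last $l$
rows are those of $I_{2g}$.
\end{itemize}

Fix $f\in\FM$ from now on. The Jacobi group contains $\iota_1(\SL_2(\Z))$ and
all translations. Since $\rho$ is trivial on a subgroup of finite index of the
translations, the indices $t$ with $c(f;t)\ne0$ lie in a lattice depending only
on $\rho$. The entries of a matrix $t\ge0$ are bounded by its trace, so
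\begin{equation}\label{eq:count}
\#\{t: c(f;t)\ne0,\ \Tr t\le X\}\ll X^{g^2}\qquad(X\ge1).
\end{equation}
As the Fourier series of a periodic holomorphic function, each $f_m$ converges
absolutely and locally uniformly.

\subsection{Fourier--Jacobi coefficients of genus one}
Whatever the cogenus of $f$, we only use the subseries $f_m$ with $m$ of size
$g-1$. We then write $\sigma=x+iy\in\bH_1$ for $\tau_1$, and
$t=\begin{psmatrix}n&r\\r^*&m\end{psmatrix}$ with $n\in\Q_{\ge0}$.

\begin{lemma}\label{lem:genusone}
For $m\in\Herm_{g-1}(E)_{\ge0}$, the series $f_m$ converges absolutely and
locally uniformly on $\bH_g$. It is invariant under $\iota_1(\SL_2(\Z))$, under
the translations, and under
$\rot\begin{psmatrix}1&0\\\nu&I_{g-1}\end{psmatrix}$ for $\nu\in\OK^{g-1}$.
\end{lemma}

\begin{proof}
Let $m'$ be the lower right $l\times l$ block of $m$. Then $f_m$ is a subseries
of $f_{m'}$, which gives convergence. Moreover, $f_m(\tau)$ is the mean of
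$f_{m'}\big(\tau+\begin{psmatrix}0&0\\0&b\end{psmatrix}\big)e(-mb)$ over
$b\in\Herm_{g-1}(\C)$ modulo a period lattice. These shifts of $\tau$ commute
with $\iota_1(\SL_2(\Z))$ and with the translations, and do not change their
factors of automorphy. So the first two invariances pass from $f_{m'}$ to $f_m$.
The third follows from (S), since these rotations preserve the block $m$ of $t$.
\end{proof}

Every triple $(\sigma,w,z)$ with $\sigma\in\bH_1$ can be completed to a point of
$\bH_g$. Hence $\phi_m$ converges for all such triples, and the formula
$f_m=\phi_m\,e(m\tau_2)$ extends $f_m$, together with these invariances, to
arbitrary complex $\tau_2$. For $\lambda,\mu\in\C^{g-1}$ put
\[
\tau(\sigma,\lambda,\mu)=
\begin{pmatrix}\sigma&\sigma\lambda^*+\mu^*\\
\sigma\lambda+\mu&\sigma\lambda\lambda^*\end{pmatrix}
\]
and
\begin{equation}\label{eq:F}
F_m(\sigma,\lambda,\mu)=f_m\big(\tau(\sigma,\lambda,\mu)\big)
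=\sum_{n,r}c(f;t)\,
e\Big(t\big[\begin{psmatrix}1\\\lambda\end{psmatrix}\big]\sigma
+r\mu+\mu^*r^*\Big).
\end{equation}
This function is holomorphic in $\sigma$. For $\lambda,\mu\in E^{g-1}$ it is the
classical specialization of a Jacobi form to a torsion point, as in
\cite[\S1]{EZ85}. We use all $\lambda$ and $\mu$ at once.

\begin{lemma}\label{lem:transform}
The function $|F_m|$ is $\OK^{g-1}$-periodic in $\lambda$ and in $\mu$. For
$\gamma=\begin{psmatrix}a&b\\c&d\end{psmatrix}\in\SL_2(\Z)$ we have
\begin{equation}\label{eq:transform}
|F_m(\gamma\sigma,\lambda,\mu)|
=|c\sigma+d|^k\,|F_m(\sigma,a\lambda+c\mu,b\lambda+d\mu)|.
\end{equation}
\end{lemma}

\begin{proof}
Write $\tau\sim\tau'$ if the two matrices differ only by a Hermitian matrix in
the block $\tau_2$. Then $|f_m(\tau)|=|f_m(\tau')|$. Using
$\iota_1(S)\tau=\begin{psmatrix}-1/\sigma&w/\sigma\\
z/\sigma&\tau_2-zw/\sigma\end{psmatrix}$ for the last line, we find
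\begin{align*}
\trans\begin{psmatrix}0&\nu^*\\\nu&0\end{psmatrix}\tau(\sigma,\lambda,\mu)
 &=\tau(\sigma,\lambda,\mu+\nu),\\
\rot\begin{psmatrix}1&0\\\nu&I_{g-1}\end{psmatrix}\tau(\sigma,\lambda,\mu)
 &\sim\tau(\sigma,\lambda+\nu,\mu),\\
\iota_1(T)\,\tau(\sigma,\lambda,\lambda+\mu)&\sim\tau(\sigma+1,\lambda,\mu),\\
\iota_1(S)\,\tau(\sigma,\mu,-\lambda)&\sim\tau(-1/\sigma,\lambda,\mu).
\end{align*}
The three differences are $\mu\nu^*+\nu\mu^*$, $-\lambda\lambda^*$, and
$\lambda\mu^*+\mu\lambda^*$. The assertion follows from
Lemma~\ref{lem:genusone}, because $\rho$ is unitary and $S,T$ generate
$\SL_2(\Z)$.
\end{proof}

\section{Jacobi forms are bounded by their first Fourier coefficients}
\label{sec:jacobi}
Our goal here is Corollary~\ref{cor:sturm}. We use two textbook facts, in which
the constant $-\infty$ counts as a subharmonic function.
\begin{itemize}
\item[(A)] \emph{Mean value inequality.} If $h$ is a holomorphic $V$-valued
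function on a domain in $\C^d$, then $\log|h|$ is subharmonic. In particular,
its value at the center of a closed ball in the domain is at most its mean over
the ball.
\item[(B)] \emph{Three lines theorem.} If $v$ is subharmonic on $\bH_1$ and
bounded above on each half plane $y\ge y_0>0$, then $\sup_x v(x+iy)$ is a convex
function of $y$. Being bounded above as $y\to\infty$, it is also nonincreasing.
\end{itemize}
Throughout this section, $F=F_m$ is not identically zero, and
$N\ge\max(1,\Tr m)$ is a real number. Thus $m[\lambda]\le N|\lambda|^2$. No
constant depends on $f$, $m$, or $N$. Let $P\subset\C^{g-1}$ be a closed
fundamental parallelepiped for $\OK^{g-1}$ centered at $0$, and normalize
Lebesgue measure by $\vol(P)=1$.

\subsection{The Hecke bound}
Put
\[
M(y)=\sup_{x,\lambda,\mu}|F(x+iy,\lambda,\mu)|,\qquad \|F\|=M(\tfrac12).
\]
By periodicity we may restrict to $\lambda\in P$. Since $t\ge0$, for $y\ge y_0$
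the series \eqref{eq:F} is dominated by the series of absolute values at
$(iy_0,\lambda,0)$, which is bounded on $P$. So $M$ is bounded on
$[y_0,\infty)$ for each $y_0>0$. It is positive by the identity theorem in
$\sigma$. Applying (B) for each $(\lambda,\mu)$ and taking the supremum, we see
that $\log M$ is convex and nonincreasing.

\begin{lemma}\label{lem:hecke}
For all $t=\begin{psmatrix}n&r\\r^*&m\end{psmatrix}$ and all $y\ge\frac12$, we
have
\begin{align}
|c(f;t)|&\le e^{2\pi}(n+2)^{|k|}\,\|F\|,\label{eq:hecke}\\
M(y)&\ge e^{-6|k|y}\,\|F\|.\label{eq:lower}
\end{align}
\end{lemma}

\begin{proof}
If $y=\im\sigma\le\frac12$, choose $\gamma\in\SL_2(\Z)$ with
$\im\gamma\sigma>\frac12$. Then $c\ne0$ and $y\le|c\sigma+d|\le1$, so
\eqref{eq:transform} gives
\begin{equation}\label{eq:smally}
M(y)\le y^{-|k|}\,\|F\|\qquad(0<y\le\tfrac12).
\end{equation}
The vector $c(f;t)e^{-2\pi ny}$ is a Fourier coefficient of the periodic
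function $(x,\mu)\mapsto F(x+iy,0,\mu)$, so its norm is at most $M(y)$. Taking
$y=1/(n+2)$ gives \eqref{eq:hecke}.

By \eqref{eq:smally}, the chord of $\log M$ over $[\frac14,\frac12]$ has slope
at least $-4|k|\log4\ge-6|k|$. By convexity the same holds over $[\frac12,y]$,
which gives \eqref{eq:lower}.
\end{proof}

\subsection{Propagation of smallness}
Suppose that $F$ is very small for $\lambda$ near $0$. The inversion $S$
exchanges $\lambda$ and $\mu$, so that for \emph{every} $\lambda$ the function
$F$ is very small for a fixed proportion of all $\mu$. Subharmonicity then makes
$M(y)$ small for large $y$, in conflict with \eqref{eq:lower}. We make this
quantitative by averaging $\log|F|$, as in Jensen's formula.

\begin{proposition}\label{prop:small}
For every $\delta>0$ there is a constant $C$ such that
\[
\|F\|\le e^{C\sqrt N}s,\qquad\text{where}\quad
s=\sup\big\{|F(\sigma,\lambda,\mu)|:
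\im\sigma\ge1,\ |\lambda|\le\delta,\ \mu\in\C^{g-1}\big\}.
\]
\end{proposition}

\begin{proof}
We have $s>0$, since $F$ is real analytic. Scale $f$ so that $\|F\|=1$. Then
$v=\log|F|$ satisfies $v\le0$ for $y\ge\frac12$.

\emph{Step 1: the mean over $\mu$ is small.} Put
\[
L(\sigma,\lambda)=\int_P v(\sigma,\lambda,\mu)\,d\mu,\qquad
\theta=\vol\{\mu\in P:|\mu|\le\delta\}>0 .
\]
The function $L$ is at most $\log M(y)$. It is subharmonic in $\sigma$, by (A),
Fatou's lemma, and Fubini's theorem. It has period $1$ in $\sigma$, by
\eqref{eq:transform} for $T$ and periodicity in $\mu$.

Let $\sigma=x+\frac i2$ with $|x|\le\frac12$. Then $\im(-1/\sigma)\ge1$ and
$\frac12\le|\sigma|\le1$. So for all $\lambda$ and all $|\mu|\le\delta$,
\[
|F(\sigma,\lambda,\mu)|=|\sigma|^{-k}\,|F(-1/\sigma,-\mu,\lambda)|\le2^{|k|}s.
\]
As $v\le0$ for the remaining $\mu$, we obtain
\begin{equation}\label{eq:mean}
L(\sigma,\lambda)\le\theta\log(2^{|k|}s).
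\end{equation}
By periodicity this holds on the whole line $y=\frac12$. By (B) it then holds
for all $y\ge\frac12$ and all $\lambda$.

\emph{Step 2: from the mean to the supremum.} Fix $\sigma$ with $y\ge\frac12$,
and regard $v$ as a function of $\xi=x\lambda+\mu$ and $\eta=y\lambda$. By the
definition of $F$,
\[
v(\xi,\eta)+\frac{2\pi}{y}\,m[\eta]
=\log\big|\phi_m(\sigma,\xi^*+i\eta^*,\xi+i\eta)\big|.
\]
The real linear map $(\xi,\eta)\mapsto(w,z)=(\xi^*+i\eta^*,\xi+i\eta)$ satisfies
$|w|^2+|z|^2=2(|\xi|^2+|\eta|^2)$, so it takes balls to balls. By (A), the right
hand side obeys the mean value inequality in $(\xi,\eta)$.

Fix a ball $B\supseteq P\times P$ centered at $0$, of radius $R$, and let
$p=(\xi_0,\eta_0)$ be any point. The mean of $m[\eta]$ over $p+B$ is at most
$m[\eta_0]+R^2N$, since the terms linear in $\eta-\eta_0$ have mean zero. Hence
\[
v(p)\le\frac1{\vol B}\int_{p+B}v\,d\xi\,d\eta+\frac{2\pi R^2N}{y}.
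\]
Using $v\le0$, periodicity in $\xi$, and \eqref{eq:mean}, we find
\[
\int_{p+B}v\,d\xi\,d\eta\le\int_{p+P\times P}v\,d\xi\,d\eta
=\int_{\eta_0+P}L(\sigma,\eta/y)\,d\eta\le\theta\log(2^{|k|}s).
\]
Now take the supremum over $p$ and $x$, and compare with \eqref{eq:lower}:
\[
-6|k|y\le\log M(y)\le\frac{\theta}{\vol B}\log(2^{|k|}s)+\frac{2\pi R^2N}{y}.
\]
The choice $y=\sqrt N$ gives $\log s\ge-C\sqrt N$.
\end{proof}

\subsection{A quantitative Sturm bound}
For $\lambda$ near $0$, the terms of \eqref{eq:F} with large $n$ are
exponentially small. They can therefore be absorbed, as in \cite{Pol24}.

\begin{corollary}\label{cor:sturm}
For every $\varepsilon>0$ there are constants $C$ and $N_0\ge1$ such that, if
$N\ge N_0$,
\[
\|F\|\le e^{C\sqrt N}\alpha,\qquad\text{where}\quad
\alpha=\max\big\{|c(f;t)|:
t=\begin{psmatrix}n&r\\r^*&m\end{psmatrix},\ n\le\varepsilon N\big\}.
\]
\end{corollary}

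\begin{proof}
Take $\delta=\sqrt\varepsilon/2$. We estimate \eqref{eq:F} for $y\ge1$ and
$|\lambda|\le\delta$, with implied constants depending on $\varepsilon$. By
\eqref{eq:count}, the terms with $n\le\varepsilon N$ contribute
$O(N^{g^2}\alpha)$.

If $n>\varepsilon N$, then $m[\lambda]\le N\delta^2\le n/4$, and the triangle
inequality for the seminorm $t[\,\cdot\,]^{1/2}$ gives
\[
t\big[\begin{psmatrix}1\\\lambda\end{psmatrix}\big]
\ge\big(\sqrt n-\sqrt{m[\lambda]}\big)^2\ge n/4 .
\]
By \eqref{eq:hecke}, such a term is $O\big((n+2)^{|k|}e^{-\pi n/2}\|F\|\big)$.
Since $\Tr t\le(1+1/\varepsilon)n$ and $\pi/2>1$, it follows from
\eqref{eq:count} that these terms sum to $O(e^{-\varepsilon N}\|F\|)$.
Proposition~\ref{prop:small} now yields
\[
\|F\|\ll e^{C\sqrt N}N^{g^2}\alpha+e^{C\sqrt N-\varepsilon N}\|F\| .
\]
For large $N$ the last term, including the implied constant, is at most
$\frac12\|F\|$. Move it to the left and enlarge $C$.
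\end{proof}

\section{Modularity of symmetric formal Fourier--Jacobi series}
\label{sec:modularity}
We first prove convergence, and then check invariance on generators of
$\Gamma_g$.

\begin{theorem}\label{thm:convergence}
Put $A(N)=\max\{|c(f;t)|:\Tr t\le N\}$. There are constants $C$ and $N_0$ such
that $A(N)\le e^{C\sqrt N}A(N_0)$ for all $N\ge0$. In particular, $f$ converges
absolutely and locally uniformly on $\bH_g$.
\end{theorem}

\begin{proof}
The maximum exists by \eqref{eq:count}. Let $\varepsilon=\frac1{2g}$ and
$\kappa=1-\frac1{2g}$, and take $N_0$ from Corollary~\ref{cor:sturm}. Suppose
that $N\ge N_0$, $\Tr t\le N$, and $c(f;t)\ne0$. By (S), conjugating $t$ by a
permutation matrix does not change $|c(f;t)|$. So we may assume that $n$ is the
largest diagonal entry of $t=\begin{psmatrix}n&r\\r^*&m\end{psmatrix}$. Then
$\Tr m\le(1-\frac1g)N$, and every matrix in the definition of $\alpha$ has trace
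at most $\varepsilon N+\Tr m\le\kappa N$. As $n\le N$, the bound
\eqref{eq:hecke} and Corollary~\ref{cor:sturm} give
\[
A(N)\le e^{C_1\sqrt N}A(\kappa N)\qquad(N\ge N_0)
\]
for a constant $C_1>0$. Iterating until the argument drops below $N_0$ proves
the bound, with $C=C_1/(1-\sqrt\kappa)$.

If $\frac1{2i}(\tau-\tau^*)\ge y_0I_g$ with $y_0>0$, then
$|e(t\tau)|\le e^{-2\pi y_0\Tr t}$. Convergence follows from \eqref{eq:count}.
\end{proof}

The next lemma is classical; compare \cite{Kli56}. We include a proof. Its last
two paragraphs are needed only if $E$ has class number greater than $1$, and so
not for the fields of \cite{Xia22}.

\begin{lemma}\label{lem:generators}
For $g\ge1$, the rotations, the translations, and $\iota_1(\SL_2(\Z))$ generate
$\Gamma_g$.
\end{lemma}

\begin{proof}
Let $H$ be the group they generate. Conjugation by permutations shows that $H$
contains every $\iota_j(\SL_2(\Z))$, hence $J$, and hence the lower translations
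$J\trans(b)J^{-1}$. Let $\begin{psmatrix}a\\c\end{psmatrix}$, with
$a,c\in\OK^g$, be the first column of $\gamma\in\Gamma_g$. It is unimodular, and
$a^*c$ is real.

It suffices to move this column to the standard basis vector $e_1$ by an element
of $H$. Indeed, if $\gamma e_1=e_1$, then row $g+1$ of $\gamma$ is that of
$I_{2g}$, and deleting the rows and columns $1$ and $g+1$ leaves an element of
$\Gamma_{g-1}$ (the trivial group if $g=1$). By induction, its embedded copy lies
in $H$. After dividing by it, the lower left $g\times g$ block of $\gamma$
vanishes, so $\gamma$ is a rotation times a translation.

Suppose that $\OK$ is a principal ideal domain, or that $g=1$. A rotation makes
$a_2=\dots=a_g=0$. Then $\overline{a_1}c_1$ is real, so $a_1$ and $c_1$ are
linearly dependent over $\Z$, and an element of $\iota_1(\SL_2(\Z))$ makes
$c_1=0$. Applying $\iota_j(S)$ for all $j\ge2$ makes $c=0$. Now $a$ is
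unimodular, and a rotation makes $a=e_1$.

For arbitrary $E$ and $g\ge2$, it is enough to find $b\in\Herm_g(\OK)$ such that
$a+bc$ is unimodular. After this translation a rotation makes $a=e_1$, because
stably free modules over a Dedekind domain are free. Then $c_1\in\Z$, and a
lower translation makes $c=0$. If $c=0$ or $a=0$, take $b=I_g$. Otherwise, let
$q$ be a positive integer in the ideal generated by the entries of $a$.

Let $\mathfrak p$ be a prime of $\OK$ above $p$. The congruence
$a+bc\equiv0\pmod{\mathfrak p}$ holds for at most a quarter of all $b$ modulo
$p$. Indeed, it never holds if $c\equiv0$, while if $c_j\not\equiv0$, the choices
$b=e_je_j^*$ and $b=e_ie_j^*+e_je_i^*$ with $i\ne j$ give vectors $bc$ that are
independent modulo $\mathfrak p$. At most two primes lie above $p$, so the
Chinese remainder theorem gives $b$ with $a+bc\not\equiv0$ modulo every
$\mathfrak p\mid q$. Changing $b$ modulo $q$, we may assume that $a$ and $bc$
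are independent over $E$. They are then independent modulo all primes outside a
finite set $\Sigma$. Choose an integer $h\equiv1\pmod q$ divisible by all
$\mathfrak p\in\Sigma$ with $\mathfrak p\nmid q$. Then $a+hbc$ is nonzero modulo
every prime, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The inclusion $\MF\subseteq\FM$ is the usual Fourier--Jacobi expansion.
Conversely, by Theorem~\ref{thm:convergence}, any $f\in\FM$ defines a
holomorphic function on $\bH_g$, which is the sum of the $f_m$ over
$m\in\Herm_{g-1}(E)_{\ge0}$. It is invariant under the translations and
$\iota_1(\SL_2(\Z))$ by Lemma~\ref{lem:genusone}, and under the rotations
by~(S). Lemma~\ref{lem:generators} gives $f\in\MF$.
\end{proof}

\section{Application: Kudla's modularity conjecture for unitary Shimura
varieties}\label{sec:kudla}
Let $X_K$ be the Shimura variety of neat level $K$ attached to a Hermitian space
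$W$ over $E$ of signature $(n-1,1)$, and let $1\le g\le n-1$. A $K$-invariant
Schwartz function $\varphi$ on $W(\mathbb{A}_f)^g$ determines special cycles
$Z(t,\varphi)$. With $\mathcal L$ the tautological bundle, their generating
series is
\[
\psi_\varphi(\tau)=\sum_{t\ge0}
Z(t,\varphi)\cdot(\mathcal L^\vee)^{g-\operatorname{rk}t}\,e(t\tau),
\]
with coefficients in $\mathrm{CH}^g(X_K)_\C$. For a linear functional $\ell$ on
this space, we quote two geometric results.
\begin{enumerate}
\item If the series $\ell(\psi_\varphi)$ converge absolutely, then they are
Hermitian modular forms of weight $n$ for the Weil representation. For $g=1$
they do converge \cite[Theorem~3.5]{Liu11}.
\item For $g\ge2$, each $\ell(\psi_\varphi)$ is a component of a symmetric formal
Fourier--Jacobi series of weight $n$ and cogenus $g-1$, whose type is a finite
Weil representation. This follows from the case $g=1$ by the argument of Zhang
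\cite{Zha09}; see \cite[Section~5]{Rau26} for a full account.
\end{enumerate}

\begin{corollary}[\cite{Xia22,Rau26}]
For every imaginary quadratic field $E$, the unitary Kudla conjecture holds for
the open Shimura varieties $X_K$.
\end{corollary}

\begin{proof}
By the second result and Theorem~\ref{thm:convergence}, the convergence
hypothesis in the first result is satisfied. The proof of
Theorem~\ref{thm:convergence} uses only elements of $\Gamma_g$ of
determinant~$1$, so it does not matter whether the Weil representation is taken
on $\mathrm{U}(g,g)$ or, as in \cite{Rau26}, on $\mathrm{SU}(g,g)$.
\end{proof}

\end{document}
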